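\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Asymptotic Gallai-Ramsey numbers of $3$-chromatic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gallai-Ramsey number $GR_k(H)$ is the smallest $n$ for which every coloring of the edges of $K_n$ with $k$ colors has a rainbow triangle or a monochromatic $H$. We determine its order of magnitude in $k$ for every graph $H$ of chromatic number three. More precisely, we prove that $GR_k(H)=\sigma(H)\,k\,t_k+O(t_k)$ and $GR_k(H)>t_k$. Here $\sigma(H)\ge0$ is an explicit rational number, and $t_k$ equals $2^k$ if $H$ is homomorphic to $C_5$ and $GR_k(K_3)-1$ otherwise. For instance, $GR_k(K_{2,2,2})=(2/5+o(1))\,k\,5^{k/2}$ for even $k$. We also disprove the conjecture of Zhao and Wei on the Gallai-Ramsey number of $K_1+P_m$, for every even $m\ge6$.
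\medskip

\noindent{\bf Keywords}: Gallai coloring, Ramsey number, chromatic number, kipas

\noindent{\bf 2020 Mathematics Subject Classification}: 05C55; 05D10; 05C15
\end{abstract}

\section{Introduction}

All graphs below are finite and simple. The path, cycle and complete graph of order $m$ are written $P_m$, $C_m$ and $K_m$, the join of $F$ and $F'$ is $F+F'$, and $|F|$ is the order of $F$. A {\sl Gallai $k$-coloring} assigns colors from $\{1,\ldots,k\}$ to the edges of a complete graph so that no triangle receives three colors. It is {\sl $H$-free} if no color class contains $H$ as a subgraph. The {\sl Gallai-Ramsey number} $GR_k(H)$ is one more than the largest order of an $H$-free Gallai $k$-coloring. The first such number was found by Chung and Graham.

\begin{thm}[\cite{CG}]\label{CG}
$GR_k(K_3)-1$ equals $5^{k/2}$ for even $k$, and $2\cdot5^{(k-1)/2}$ for odd $k$.
\end{thm}

Gy\'arf\'as, S\'ark\"ozy, Seb\H{o} and Selkow~\cite{GSSS} proved that $GR_k(H)$ grows exponentially in $k$ whenever $H$ is not bipartite. Sharper results have been obtained one family at a time, mostly for graphs of chromatic number three. For odd cycles, Zhang, Song and Chen~\cite{ZSC} proved that $GR_k(C_{2n+1})=n2^k+1$ for $n\ge2$; see also~\cite{WMMSZ}. Bounds of order $5^{k/2}$ are known for books~\cite{books} and fans~\cite{fans}. For wheels there are general bounds, and an exact formula for the wheel on five vertices~\cite{wheels,SWZZ}. Zhao and Wei~\cite{ZW} took up $3$-chromatic graphs as a class. They gave a general lower bound, and conjectured an exact formula for the {\sl kipas} $K_1+P_m$, which they showed to hold for $m\le4$. When $m$ and $k$ are even it reads as follows, where $R_2$ denotes the two-color Ramsey number.

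\begin{conj}[\cite{ZW}]\label{ZW}
For all even $m\ge2$ and even $k\ge2$,
\[GR_k(K_1+P_m)=R_2(K_1+P_m)+\frac m2\,(5^{k/2}-5).\]
\end{conj}

In this paper we find the order of magnitude of $GR_k(H)$ for all $3$-chromatic graphs. In contrast to the examples above, it need not be a pure exponential. Let $\chi(H)=3$ and $h=|H|$. If $H$ has a homomorphism to $C_5$, put
\[Q=K_2\quad\text{and}\quad t_k=2^k.\]
Otherwise put
\[Q=C_5\quad\text{and}\quad t_k=\begin{cases}5^{k/2}&\text{for even }k\ge0,\\ 2\cdot5^{(k-1)/2}&\text{for odd }k.\end{cases}\]
For an integer $x\ge0$, let $F_x$ be the disjoint union of $h$ copies of $K_{x,h}$. Thus $F_0$ consists of $h^2$ isolated vertices. Given a vector $\mathbf x=(x_j)_{j\in V(Q)}$ of nonnegative integers, form $Q[\mathbf x]$ by replacing each vertex $j$ of $Q$ with a copy of $F_{x_j}$ and completely joining the copies that replace adjacent vertices. Call $\mathbf x$ {\sl admissible} if $Q[\mathbf x]$ does not contain $H$. The zero vector is admissible, since $H$ has no homomorphism to $Q$. The entries of an admissible vector are less than $h$, since $H\subseteq K_{h,h,h}$. So we may define
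\[\sigma(H)=\max\Big\{\frac1{|Q|}\sum_{j\in V(Q)}x_j\ :\ \mathbf x\text{ is admissible}\Big\}.\]
Our main result is the following. Throughout, $H$ is fixed, $k\to\infty$, and implied constants depend only on $H$.

\begin{thm}\label{main}
Every graph $H$ with $\chi(H)=3$ satisfies $GR_k(H)>t_k$ and
\[GR_k(H)=\sigma(H)\,k\,t_k+O(t_k).\]
If $\sigma(H)=0$ and $H$ is connected, then $GR_k(H)/t_k$ has a positive limit along the even $k$, and also along the odd $k$.
\end{thm}

Thus $GR_k(H)$ always has one of the orders $2^k$, $k2^k$, $5^{k/2}$ and $k5^{k/2}$. The factor $k$ is absent exactly when $H\subseteq Q[(1,0,\ldots,0)]$. This happens whenever deleting an independent set from $H$ leaves a star forest, so even wheels and kipases have order $5^{k/2}$. When $\sigma(H)>0$ the theorem gives the leading constant, which we evaluate for complete tripartite graphs.

\begin{thm}\label{tri}
For all $1\le a\le b\le c$,
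\[GR_k(K_{a,b,c})=\Big(\frac15\Big\lfloor\frac{5(a-1)}2\Big\rfloor k+O(1)\Big)\,GR_k(K_3).\]
\end{thm}

When $\sigma(H)=0$ we do not identify the limits in Theorem~\ref{main}. For kipases, however, they are larger than was expected.

\begin{thm}\label{kipas}
For all $n\ge2$ and $H\in\{K_1+P_{2n},\,K_1+C_{2n}\}$,
\[GR_k(H)\ge(2n-2-o(1))\,GR_k(K_3).\]
\end{thm}

For $m=2n$, Conjecture~\ref{ZW} predicts the coefficient $n$. Hence it fails for every even $m\ge6$ and all large even $k$.

The factor $k$ also occurs for every larger chromatic number. Let $K_r(s)$ be the complete $r$-partite graph with classes of size $s$. The next result finds its Gallai-Ramsey number, up to a constant factor, in terms of that of $K_r$. The latter is the subject of a conjecture of Fox, Grinshpun and Pach~\cite{FGP}.

\begin{thm}\label{multi}
For all $s\ge r\ge3$, we have $GR_k(K_r(s))=\Theta(k\cdot GR_k(K_r))$.
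\end{thm}

Our lower bounds combine the product colorings of~\cite{CG} with the standard construction for bipartite graphs, in which a few vertices are added for each color (see~\cite{GSSS}). The new point is that a color already used in the product can be used again in the second way. For the upper bounds we set aside small sets that are joined to the remaining vertices in one color, as was done for cycles in~\cite{Hall,ZSC}. We do this throughout an iterated decomposition of the coloring, and the vertices set aside make up the main term.

We end the introduction with some terminology and the one structural result that we need. Two disjoint vertex sets are {\sl $i$-complete} to each other if all edges between them have color $i$. To {\sl substitute} a colored complete graph for a vertex $z$ is to replace $z$ with that graph, each new vertex inheriting the colors of the edges at $z$. Substituting a Gallai coloring into a Gallai coloring gives a Gallai coloring. Gallai proved a converse; see also~\cite{GS}.

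\begin{thm}[\cite{Gallai}]\label{Gallai}
The vertex set of a Gallai coloring of order at least two has a partition into at least two parts such that any two parts are joined in a single color, and at most two colors occur between the parts in total.
\end{thm}

Such a partition is a {\sl Gallai partition}.

\section{Proof of Theorem~\ref{main}}\label{sec2}

Write $\sigma=\sigma(H)$. We begin with the lower bound.

\begin{claim}\label{base}
There are a Gallai $k$-coloring $B$ of order $t_k$ and a number $k'\in\{k-1,k\}$ with the following properties. For each $i\le k'$, the graph of color $i$ has a homomorphism $\pi_i:V(B)\to V(Q)$ to $Q$ that takes all values equally often. If $k'<k$, then the graph of color $k$ is bipartite.
\end{claim}

\begin{proof}
If $Q=K_2$, let $V(B)=\{0,1\}^k$, color each pair by the first coordinate in which it differs, and let $\pi_i(z)=z_i$.

If $Q=C_5$ and $k$ is even, let $V(Q)=\mathbb Z_5$ and $V(B)=\mathbb Z_5^{k/2}$. A pair that first differs in coordinate $d$ gets color $2d-1$ if the difference there is $\pm1$, and color $2d$ if it is $\pm2$. Let $\pi_{2d-1}(z)=z_d$ and $\pi_{2d}(z)=2z_d$. For odd $k$, join two copies of the coloring for $k-1$ in color $k$.
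\end{proof}

\begin{claim}\label{lower}
$GR_k(H)>\max\{1,\ \sigma(k-1)-h^2\}\cdot t_k$.
\end{claim}

\begin{proof}
Let $\mathbf x$ be an admissible vector attaining $\sigma$. For each $z\in V(B)$ we define a Gallai coloring $G_z$. Put $y_i=x_{\pi_i(z)}$ for $i\le k'$, and let $I=\{i:y_i\ge1\}$. If $|I|\le h$, let $G_z$ be a single vertex.

Otherwise choose $J=\{j_1,\ldots,j_h\}\subseteq I$. The vertex set of $G_z$ is a union of disjoint sets $X_i$ with $|X_i|=y_i$, one for each $i\in I\setminus J$. The edges between $X_i$ and $X_{i'}$ get color $\min\{i,i'\}$. Within $X_i$, number the vertices, and give color $j_a$ to the edge between the $a$th and the $b$th vertex whenever $a<b$. This is possible as $y_i<h$.

In both cases $G_z$ has no rainbow triangle and
\[|G_z|\ge\max\Big\{1,\ \sum_{i\le k'}y_i-h^2\Big\}.\]
In the second case, a color $i\in I\setminus J$ forms a complete bipartite graph with side $X_i$, a color in $J$ forms a star forest, and no other color appears. So for every $i\le k'$, each component of color $i$ in $G_z$ is a subgraph of $K_{y_i,D}$ for some $D$.

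Let $G$ be obtained from $B$ by substituting $G_z$ for every $z$. For $i\le k'$, the map $\pi_i$ shows that the graph of color $i$ in $G$ lies in the graph defined like $Q[\mathbf x]$, but with $D$ copies of $K_{x_j,D}$ in place of $F_{x_j}$, for some large $D$. Every subgraph of order $h$ of that graph also occurs in $Q[\mathbf x]$. Hence color $i$ contains no $H$. If $k'<k$, color $k$ is still bipartite. So $G$ is $H$-free. For each $i\le k'$ the mean of $x_{\pi_i(z)}$ over $z$ is $\sigma$, and the claim follows.
\end{proof}

For the upper bound, put
\[M=h^2,\qquad A=M\cdot R_2(H),\qquad C=hA.\]
Let $G$ be an $H$-free Gallai $k$-coloring. We may assume $|G|\ge M$. We build a rooted tree whose nodes are subsets of $V(G)$ of size at least $M$. The root is $V(G)$. Given a node $U$, fix a Gallai partition of $G[U]$. Its parts of size at least $M$ are the children of $U$, and the vertices in the other parts are {\sl dropped at} $U$.

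We make one exception. If exactly three parts have size at least $M$, then one of them, say $U_1$, is joined to the other two, $U_2$ and $U_3$, in the same color. In that case the children of $U$ are $U_1$ and $U_2\cup U_3$. The node $U_2\cup U_3$ has children $U_2$ and $U_3$, and nothing is dropped at it.

Every vertex is dropped at exactly one node. A Gallai partition of an $H$-free coloring has fewer than $R_2(H)$ parts, so at most $A$ vertices are dropped at each node. Call a node a {\sl leaf}, a {\sl link} or a {\sl fork} according as it has no child, one child or several children. Let $N$ be the number of leaves. There are fewer than $N$ forks, and so
\begin{equation}\label{few}
\text{at most $2AN$ vertices are dropped at leaves and forks.}
\end{equation}
A vertex dropped at a link is $i$-complete to the child of that link for some color $i$. We say that it has {\sl label} $i$.

\begin{claim}\label{chain}
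For every node $W$ and color $i$, at most $C$ vertices with label $i$ are dropped at ancestors of $W$.
\end{claim}

\begin{proof}
Otherwise such vertices are dropped at $h$ different links above $W$. Choose one from each of these links. Each chosen vertex is $i$-complete to a node containing all those chosen lower down. So they form a $K_h$ in color $i$, a contradiction.
\end{proof}

A color is {\sl used at} a fork if it joins two of its children.

\begin{claim}\label{fork}
At every fork, the colored complete graph induced on the children is of one of the following kinds.
\begin{enumerate}
\item[(i)] There are two children and one color.
\item[(ii)] There are four children and two colors, each containing a perfect matching.
\item[(iii)] There are five children and two colors, each forming a $5$-cycle, and $Q=C_5$.
\end{enumerate}
A color used at a fork contains no $K_{h,h}$ inside any child. In particular, no color is used twice along a path from the root to a leaf.
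\end{claim}

\begin{proof}
By construction no fork has three children. Suppose there are at least four. Then at most two colors join them. There is no monochromatic triangle on the children, as it would give a monochromatic $K_{h,h,h}$. Therefore each color has maximum degree at most two on the children, and there are at most five children. With four, each color is a triangle-free graph with all degrees in $\{1,2\}$, and so is $2K_2$, $P_4$ or $C_4$. With five, each color is a $5$-cycle. Since the children have size at least $h$, the graph $H$ then has no homomorphism to $C_5$.

In all three cases, every child is joined to a sibling in every color used at the fork. A $K_{h,h}$ of such a color inside the child would therefore extend to a $K_{h,h,h}$.
\end{proof}

For a node $U$, let $a(U)$ be the number of colors not used at any proper ancestor of $U$, and put $t(U)=t_{a(U)}$. For both values of $Q$ we have $2t_{a-1}\le t_a$ and $4t_{a-2}\le t_a$, and for $Q=C_5$ we have $5t_{a-2}=t_a$. By Claim~\ref{fork}, the sum of $t$ over the children of $U$ is at most $t(U)$. It follows that
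\begin{equation}\label{kraft}
\sum_{W\in\mathcal W}t(W)\le t(U)\quad\text{for every family $\mathcal W$ of pairwise disjoint nodes contained in $U$.}
\end{equation}
Since $t_a\ge\max\{1,a\}$, a node $U$ contains at most $t(U)$ leaves, and
\begin{equation}\label{leaves}
N\le t_k,\qquad\sum_{L\text{ a leaf}}a(L)\le t_k.
\end{equation}

It remains to count the labeled vertices. A vertex with label $i$, dropped at a link $U$, is {\sl bound to} a fork $W$ if $W$ is an ancestor of $U$ and $i$ is used at $W$. If there is no such fork, the vertex is {\sl free}.

\begin{claim}\label{free}
There are at most $3Ct_k$ free vertices.
\end{claim}

\begin{proof}
Let $v$ be free, with label $i$, and dropped at $U$. Choose a leaf $L$ below $U$. If $i$ is used at a fork $W$ between $U$ and $L$, charge $v$ to the pair $(W,i)$. Otherwise $i$ is used at no ancestor of $L$, and we charge $v$ to $(L,i)$. By (\ref{leaves}), there are at most $2N\le2t_k$ pairs of the first kind and at most $t_k$ of the second. By Claim~\ref{chain}, each pair is charged at most $C$ times.
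\end{proof}

Call a fork {\sl deficient} if $Q=C_5$ and it has fewer than five children.

\begin{claim}\label{bound}
Let $i$ be used at a fork $W$. The number of vertices with label $i$ bound to $W$ is at most $h\,t(W)+5hC$ if $W$ is deficient, and at most $\sigma\,t(W)+5hC$ otherwise.
\end{claim}

\begin{proof}
Let $U_1,\ldots,U_p$ be the children of $W$. They have a common value $t'$ of $t$, and $pt'\le t(W)$. Let $x_j$ be the largest $x$ such that $G[U_j]$ contains $F_x$ in color $i$. It exists because $|U_j|\ge h^2$, and $x_j<h$ by Claim~\ref{fork}.

Consider the vertices with label $i$ that lie in $U_j$. Assign each of them to one leaf below the link at which it is dropped. By Claim~\ref{chain}, each leaf receives at most $C$ vertices. The vertices assigned to a leaf are $i$-complete to it and belong to no leaf. So if $h$ leaves each received more than $x_j$ vertices, then $G[U_j]$ would contain $h$ disjoint copies of $K_{x_j+1,h}$ in color $i$, contrary to the choice of $x_j$. As $U_j$ contains at most $t'$ leaves, it contains at most $x_jt'+hC$ vertices with label $i$. Summing over $j$, the number in the claim is at most
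\[\frac{x_1+\cdots+x_p}{p}\,t(W)+5hC.\]
This settles the deficient case.

Suppose that $W$ is not deficient. If $Q=C_5$, then $p=5$. The vector of the $x_j$, ordered along the $5$-cycle of color $i$, is admissible because $G$ is $H$-free. If $Q=K_2$, then color $i$ has a perfect matching on the children, and each matched pair $(x_j,x_{j'})$ is admissible for the same reason. In either case the mean of the $x_j$ is at most $\sigma$.
\end{proof}

\begin{claim}\label{def}
The sum of $t(W)$ over all deficient forks $W$ is at most $12t_k$.
\end{claim}

\begin{proof}
We may assume $Q=C_5$. Put $w(U)=5^{a(U)/2}$, so that $w(U)\ge t(U)$. Let $d(U)$ be $w(U)$ minus the sum of $w$ over the children of $U$. By Claim~\ref{fork}, $d(U)\ge0$ for every node. At a deficient fork the sum over the children is $(2/\sqrt5)w(U)$ or $(4/5)w(U)$, so $d(U)\ge w(U)/10$. The sum of $d$ over all nodes telescopes to $5^{k/2}$. Hence the sum in the claim is at most $10\cdot5^{k/2}\le12t_k$.
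\end{proof}

By Claim~\ref{fork}, the forks at which a given color is used are pairwise disjoint. So by (\ref{kraft}), the sum of $t(W)$ over all pairs $(W,i)$ with $i$ used at $W$ is at most $kt_k$. There are at most $2t_k$ such pairs. By Claims~\ref{bound} and~\ref{def}, the number of bound vertices is at most $\sigma kt_k+24ht_k+10hCt_k$. Together with (\ref{few}), (\ref{leaves}) and Claim~\ref{free}, this gives
\[|G|\le\sigma kt_k+(2A+3C+24h+10hC)\,t_k.\]
With Claim~\ref{lower}, this proves the first assertion of the theorem.

Finally, let $H$ be connected with $\sigma=0$, and put $g_k=GR_k(H)-1$. Take the coloring of order $t_2$ from Claim~\ref{base}, in two new colors, and substitute an $H$-free Gallai $k$-coloring of order $g_k$ for each vertex. Each new color has a homomorphism to $Q$, and each component of an old color lies in one of the substituted copies. So the result is $H$-free, and $g_{k+2}\ge t_2g_k$. Since $t_{k+2}=t_2t_k$, the ratio $g_k/t_k$ is nondecreasing on each parity class. It is at least $1$ and is bounded above, so it converges on each class. This completes the proof of Theorem~\ref{main}.\qed

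\section{Proof of Theorem~\ref{tri}}

The graph $H=K_{a,b,c}$ contains a triangle, so $Q=C_5$ and $t_k=GR_k(K_3)-1$ by Theorem~\ref{CG}. Let $V_j$, for $j\in\mathbb Z_5$, be the vertex set of the copy of $F_{x_j}$ in $Q[\mathbf x]$.

\begin{claim}\label{adm}
A vector $\mathbf x$ is admissible if and only if $x_j+x_{j+1}\le a-1$ for all $j\in\mathbb Z_5$.
\end{claim}

\begin{proof}
Suppose $x_1+x_2\ge a$. Split the class of size $a$ into sets $Z_1,Z_2$ with $|Z_j|\le x_j$. Embed $Z_1$ and the second class in one component of $F_{x_1}$ (or, if $x_1=0$, in its isolated vertices). Embed $Z_2$ and the third class in $F_{x_2}$ in the same way. This gives a copy of $H$.

Conversely, let $K$ be a copy of $H$ in $Q[\mathbf x]$. Each $F_{x_j}$ is bipartite, so $V_j$ meets at most two classes of $K$. Call $V_j$ {\sl mixed} if it meets two. In that case the two intersections span a connected complete bipartite graph, so one of them has size at most $x_j$. Moreover, every vertex of $K$ has a neighbor in a mixed $V_j$, and so lies in $V_{j-1}\cup V_j\cup V_{j+1}$.

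Since $K$ contains a triangle, we may assume that $V_1$ is mixed. If neither $V_0$ nor $V_2$ is mixed, then the vertices of $K$ outside $V_1$ span no edge of $K$, and so lie in one class. The other two classes lie entirely in $V_1$, and $x_1\ge a$.

Otherwise we may assume that $V_2$ is mixed too. Then $K$ lies in $V_1\cup V_2$. Exactly one class $Z$ meets both sets, and each of $V_1,V_2$ contains one of the other classes entirely. If $x_1,x_2<a$, then $|Z\cap V_j|\le x_j$ for $j=1,2$, and so $x_1+x_2\ge|Z|\ge a$. Thus $x_1+x_2\ge a$ in every case.
\end{proof}

Adding the five inequalities in Claim~\ref{adm} gives $\sum_jx_j\le\lfloor5(a-1)/2\rfloor$. Equality holds for $(u,v,u,v,u)$, where $u=\lfloor(a-1)/2\rfloor$ and $v=\lceil(a-1)/2\rceil$. Hence $\sigma(H)=\frac15\lfloor5(a-1)/2\rfloor$, and Theorem~\ref{tri} follows from Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{kipas}}

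Since $K_1+P_{2n}\subseteq K_1+C_{2n}$, it is enough to avoid a monochromatic $K_1+P_{2n}$. Take the coloring $B$ constructed in Claim~\ref{base} for $Q=C_5$. Call a color $i\le k'$ {\sl available} at $z\in V(B)$ if $\pi_i(z)\in\{1,3\}$. For a uniformly random $z$, the odd colors $i\le k'$ are available independently, each with probability $2/5$. So all but $o(t_k)$ vertices have two available colors.

For each such vertex $z$, substitute two cliques of order $n-1$ in one available color, joined to each other in a second available color. We obtain a Gallai $k$-coloring of order $(2n-2-o(1))t_k$. If $k'<k$, then color $k$ is bipartite.

Fix $i\le k'$ and consider the graph of color $i$. For $j\in\mathbb Z_5$, let $V_j$ be the set of vertices arising from $\pi_i^{-1}(j)$. Edges between different sets join consecutive ones. The sets $V_0,V_2,V_4$ are independent. The graphs induced on $V_1$ and $V_3$ have maximum degree at most $n-1$ and components of order at most $2n-2$.

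If $v\in V_1\cup V_3$, then the neighbors of $v$ outside its own set are independent. So the neighborhood of $v$ has a vertex cover of size at most $n-1$, and contains no $P_{2n}$. If $v\in V_j$ with $j\in\{0,2,4\}$, then its neighborhood lies in $V_{j-1}\cup V_{j+1}$, where all components have order at most $2n-2$. Again there is no $P_{2n}$. This completes the proof of Theorem~\ref{kipas}.\qed

\section{Proof of Theorem~\ref{multi}}

Let $H=K_r(s)$ and $T=GR_k(K_r)-1$.

For the upper bound, build the tree of Section~\ref{sec2} for an $H$-free Gallai $k$-coloring $G$ with $|G|\ge M$. The construction, statement (\ref{few}) and Claim~\ref{chain} make no use of the chromatic number. Any two leaves are joined in a single color, and each has at least $s$ vertices. Choosing one vertex from each leaf therefore gives a $K_r$-free Gallai coloring, so $N\le T$. Every link is an ancestor of some leaf, so there are at most $kCN$ labeled vertices by Claim~\ref{chain}. Hence $|G|\le(2A+Ck)T$.

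For the lower bound, let $S$ be the Gallai coloring on $\{1,\ldots,k+1\}$ in which $uv$ has color $\min\{u,v\}$. Every color class of $S$ is a star. Substitute a copy of $S$ for each vertex of a $K_r$-free Gallai $k$-coloring $G_0$ of order $T$.

Suppose that the result contains a copy $K$ of $H$ in color $i$. The copies of $S$ that contain an edge of $K$ each meet two classes of $K$, so they are pairwise $i$-complete. Hence there are at most $r-1$ of them. Delete the center of the star of color $i$ from each. Since $s\ge r$, every class of $K$ keeps a vertex. One remaining vertex from each class gives a $K_r$ in color $i$ with no edge inside a copy of $S$. This yields a monochromatic $K_r$ in $G_0$, a contradiction. So $GR_k(H)>(k+1)T$, which completes the proof of Theorem~\ref{multi}.\qed

\end{document}
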